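\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\HH{{\mathbb H}}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\W{{\mathcal W}}
\def\G{{\mathcal G}}
\def\cA{{\mathcal A}}
\def\cS{{\mathcal S}}
\def\cR{{\mathcal R}}
\def\cV{{\mathcal V}}
\def\uZ{\underline{\mathbb Z}}
\def\tF{\tilde F}
\def\fn{{\mathfrak n}}
\def\fl{{\mathfrak l}}
\def\fk{{\mathfrak k}}
\def\Br{\operatorname{Br}}
\def\Ad{\operatorname{Ad}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Ind{\operatorname{Ind}}
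\def\id{\operatorname{id}}

\begin{document}

\title[A Chern-Weil Isomorphism for a Single Orbit Type]{A Chern-Weil Isomorphism for Actions\\ with a Single Orbit Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the equivariant Brauer group of a locally compact group $G$ acting on a locally trivial bundle of orbits $G/N$, where the stabiliser $N$ is any compactly generated Lie group. The answer is the second cohomology of an explicit three column \v Cech complex on the orbit space. When the component group of $N$ is finitely presented, the same complex with integer coefficients computes the equivariant Dixmier-Douady classes that vanish on the orbits. This extends the theorem of Bouwknegt, Carey and Ratnam for smooth principal $\R^n/\Z^n$-bundles to stabilisers that need not be abelian, discrete or normal, and to arbitrary locally compact base spaces.
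\end{abstract}

\maketitle

% ==========================================================================
\section{Introduction}

Let a locally compact group $G$ act on a locally compact space $X$. The equivariant Brauer group $\Br_G(X)$ of \cite{CKRW} classifies, up to outer conjugacy, the actions of $G$ on stable continuous trace C*-algebras that have spectrum $X$ and induce the given action there. It has general descriptions as a group of groupoid extensions \cite{KMRW} and as a groupoid cohomology group \cite{Tu}. To calculate it, one would like to eliminate the directions along the orbits and work on the orbit space $Z=G\backslash X$.

The natural setting for this is an action with a single orbit type $G/N$, a case singled out by Rosenberg \cite[Research Problem 1]{Ros}. Three such calculations are closest to ours. For abelian $G$, the work of Packer, Raeburn and Williams \cite{RW93,PRW} describes the subgroup of $\Br_G(X)$ on which the Mackey obstruction vanishes. For $G=N$, that is, for trivial actions, Echterhoff and Williams \cite{EW} compute the whole group when $N$ has a representation group and compactly generated abelianisation. Finally, motivated by T-duality \cite{MR}, Bouwknegt, Carey and Ratnam \cite{BCR} allow a nontrivial bundle and a nontrivial Mackey obstruction at the same time, for $G=\R^n$ and $N=\Z^n$. Here we compute the whole group for every $G$ and every compactly generated Lie group $N$.

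Section 2 collects the results we quote. In Section 3 we construct the central extension of $N$ on which the calculation rests. Sections 4 and 5 set up the covers and the complex, and Section 6 interprets its cocycles. The main theorem is proved in Section 7, and Section 8 contains consequences and examples.

\subsection{The main theorem}

Throughout, locally compact spaces and groups are second countable and Hausdorff, and bundles are locally trivial. A Lie group $N$ need not be connected. It is compactly generated exactly when its component group $N/N_0$ is finitely generated, so all finitely generated discrete groups are included. We write $\cS$, $\cR$ and $\uZ$ for the sheaves of continuous functions with values in $\T=\R/\Z$, $\R$ and $\Z$, and $\hat N$ for $\Hom(N,\T)$.

Let $N$ be a closed subgroup of $G$. We call the orbit map $\pi:X\to Z$ a \emph{$G/N$-bundle} if $Z$ is Hausdorff and is covered by open sets $W$ for which $\pi^{-1}(W)$ is $G$-homeomorphic over $W$ to $G/N\times W$. For normal $N$ this is a principal $G/N$-bundle. We write $\pi^{0,3}$ for restriction of a degree three cohomology class to the orbits. The two results that guide the construction are the following.

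\begin{theorem}[{\cite[Thm 1.3]{BCR}}]\label{BCRthm}
Let $\pi:X\to Z$ be a smooth principal $\R^n/\Z^n$-bundle over a Riemannian manifold. For a suitable good cover $\W$ of $Z$ and a cocycle $F$ representing the Euler vector, there are three column complexes with
\[\Br_{\R^n}(X)\cong\HH^2_F(\W,\cS)\quad\text{and}\quad
\check H^3(X,\uZ)|_{\pi^{0,3}=0}\cong\HH^3_F(\W,\uZ).\]
These isomorphisms carry the forgetful map to the connecting homomorphism.
\end{theorem}

\begin{theorem}[\cite{EW}]\label{EWthm}
Let $N$ be a locally compact group that has a representation group in the sense of Moore \cite{Moo} and has compactly generated abelianisation. If $N$ acts trivially on $Z$, then
\[\Br_N(Z)\cong\check H^3(Z,\uZ)\oplus\check H^1(Z,\hat{\mathcal N})\oplus C(Z,H^2_M(N,\T)),\]
where $\hat{\mathcal N}$ is the sheaf of continuous $\hat N$-valued functions.
\end{theorem}

In both theorems the three coefficient groups are $\T$, $\hat N$ and the Moore cohomology group $H^2_M(N,\T)$. These coefficients cannot be kept in general, for two reasons. The group $H^2_M(N,\T)$ need not be Hausdorff, even for connected $N$ (Example \ref{nonHaus}). Also, even for a finite abelian $N$ over a graph, there may be no differential on these three columns that produces $\Br_G(X)$ (Example \ref{order4}).

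We use instead the coefficients $\T$, $\hat E$ and $\hat A$, where
\[1\to A\to E\stackrel{p}{\longrightarrow}N\to 1\]
is a central extension of Lie groups that we call \emph{versal} (Definition \ref{versaldef}). Roughly, this means that continuous families of projective representations of $N$, and of automorphisms of $N$, lift locally to $E$. The transition data of $X$ form a nonabelian cocycle $(\theta,F)$ with values in $N$. When it is lifted to $E$, its two cocycle identities fail by central terms $B$ and $C$, and these terms enter the differential. For $N=\Z^n$ the group $E$ is free two-step nilpotent, and $C$ is the Steenrod cochain $C(F)$ of \cite{BCR}.

Let $\delta_G:\Br_G(X)\to H^3_G(X,\uZ)$ be the equivariant Dixmier-Douady map (Section \ref{Tusection}), and put $\Br_G(X)^\circ=\ker(\pi^{0,3}\circ\delta_G)$.

\begin{theorem}\label{Main}
Every compactly generated Lie group $N$ has a versal central extension. Fix one, let $G$ be a locally compact group containing $N$ as a closed subgroup, and let $\pi:X\to Z$ be a $G/N$-bundle. Let $\HH^k_F(Z,\cdot)$ be the cohomology of the three column complex of Definition \ref{complexdef}.
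\begin{itemize}
\item[(1)] There is an explicit isomorphism $\Xi:\Br_G(X)\to\HH^2_F(Z,\cS)$.
\item[(2)] Suppose that $H_2(N/N_0,\Z)$ is finitely generated, as it is when $N/N_0$ is finitely presented. Then there is a commutative diagram with surjective rows, in which $\Delta$ is a connecting homomorphism:
\end{itemize}
\[\xymatrix{
\Br_G(X)^\circ\ar[r]^-{\delta_G}\ar[d]^{\cong}_{\Xi}&H^3_G(X,\uZ)|_{\pi^{0,3}=0}\ar[d]^{\cong}\\
\HH^2_F(Z,\cS)^\circ\ar[r]^-{\Delta}&\HH^3_F(Z,\uZ).
}\]
If $Z$ has a countable good cover, both statements hold for the complex of that single cover.
\end{theorem}

Here $\HH^2_F(Z,\cS)^\circ$ consists of the classes whose third component vanishes on the maximal compact subgroup of $A$. Both superscripts $\circ$ can be dropped when that subgroup is trivial, for instance when $N$ is discrete and $H_2(N,\Z)$ is torsion free. If $G$ is contractible then $H^3_G(X,\uZ)=\check H^3(X,\uZ)$ and $\delta_G$ is the forgetful map. For $(G,N)=(\R^n,\Z^n)$ our complex is exactly that of \cite{BCR} (Example \ref{torus}), so Theorem \ref{BCRthm} is a special case. For $G=N$ we obtain a version of Theorem \ref{EWthm} for compactly generated Lie groups that needs no representation group (Corollary \ref{trivial}). The papers \cite{PRW,EW} also admit some stabilisers that are not compactly generated Lie groups, and we say nothing about those.

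Several ingredients have earlier sources. For discrete $N$ our $E$ is the classical extension of Schur and Hopf. Central extensions that linearise the individual projective representations of a connected Lie group go back to \cite{Bar,CS}; see also \cite{Neeb}. The use of a central extension to study families of actions is taken from \cite{EW}. What Section 3 adds is a construction for disconnected groups that works in continuous families. The shape of the complex comes from \cite{BR,BCR}. For principal torus bundles, twisted complexes computing integer cohomology in all degrees are due to Gugenheim and May \cite{GM}; see also \cite{Fra}. Related uses of groupoids and of locally induced algebras appear in \cite{Dae,BCR2}.

% ==========================================================================
\section{Preliminaries}

\subsection{The Equivariant Brauer Group}

Let $\H$ be a separable infinite dimensional Hilbert space, $\K$ its compact operators, and $PU=\operatorname{Aut}\K=U(\H)/\T$, where $U(\H)$ has the strong topology. The map $U(\H)\to PU$ has local sections and $U(\H)$ is contractible \cite{RW98}. An \emph{equivariant $\K$-bundle} is a bundle $\cA\to X$ with fibre $\K$ and structure group $PU$, with a continuous action of $G$ by fibrewise $*$-isomorphisms that covers the action on $X$. Taking sections identifies these bundles with the dynamical systems classified by $\Br_G(X)$; see \cite{KMRW}. Addition is the fibrewise tensor product, and the conjugate bundle $\overline\cA$ represents $-[\cA]$.

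A bundle with fibre $\H$ and structure group $U(\H)$ is trivial, and an action of $G$ on $X\times\H$ is the same thing as a unitary cocycle for the translation action on $C_0(X,\K)$. The definition of outer conjugacy therefore gives
\begin{equation}\label{zeroclass}
[\cA]=0\iff\cA\cong\K(\cV)\text{ for an equivariant bundle $\cV$ with fibre $\H$.}
\end{equation}

\subsection{Twists and Groupoid Cohomology}\label{Tusection}

Let $K$ be an abelian Lie group, written additively, and let $\G$ be a locally compact groupoid. A \emph{$K$-twist} over $\G$ is a principal $K$-bundle $\Sigma\to\G$ with a continuous associative multiplication that covers the multiplication of $\G$ and satisfies $(k\cdot x)(k'\cdot y)=(k+k')\cdot xy$. Then $\Sigma$ is a topological groupoid. Indeed, if $x$ lies over a unit and $xx=k\cdot x$, then $(-k)\cdot x$ is a unit, and inverses are obtained by a similar correction of a local section. A \emph{splitting} is a continuous section that is a homomorphism. A continuous homomorphism $\beta:\G\to PU$ gives the $\T$-twist
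\[\Sigma(\beta)=\{(h,U)\in\G\times U(\H):\beta(h)=\Ad U\}.\]

\begin{prop}[{\cite[Prop 8.7]{KMRW}}]\label{KMRWprop}
If $\G$ has a Haar system, every $\T$-twist over $\G$ is isomorphic to some $\Sigma(\beta)$.
\end{prop}

Let $H^k(\G,\cdot)$ denote the sheaf cohomology of the nerve of $\G$ \cite{Del,Tu}. Since $\cR$ is fine on each level of the nerve, $H^k(\G,\cR)$ is computed by continuous real cochains.

\begin{theorem}[{\cite[Thm 1.1, Prop 5.6, Cor 5.9]{Tu}}]\label{Tuthm}
With coefficients in $\cS$, $\cR$ or $\uZ$, the groups $H^k(\G,\cdot)$ are invariant under Morita equivalence. There is an isomorphism $\Upsilon:\Br_G(X)\to H^2(G\ltimes X,\cS)$. It is obtained by trivialising $\cA$ locally, implementing the action locally by unitaries, and taking the \v Cech cocycle that measures their failure to be multiplicative.
\end{theorem}

We put $H^k_G(X,\uZ)=H^k(G\ltimes X,\uZ)$. The sequence $0\to\uZ\to\cR\to\cS\to0$ gives an exact sequence, which defines $\delta_G$:
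\begin{equation}\label{LES}
H^2(G\ltimes X,\cR)\to\Br_G(X)\stackrel{\delta_G}{\longrightarrow}H^3_G(X,\uZ)\to H^3(G\ltimes X,\cR).
\end{equation}
Restriction to the unit space sends $\delta_G[\cA]$ to the Dixmier-Douady class of $\cA$. If $G$ is contractible, each level $G^l\times X$ of the nerve retracts onto $X$, and the spectral sequence of the nerve shows that this restriction $H^k_G(X,\uZ)\to\check H^k(X,\uZ)$ is an isomorphism.

% ==========================================================================
\section{Versal Central Extensions}

For a locally compact space $W$ we regard $W\times N$ as a groupoid with unit space $W$. A $K$-twist over it is a continuous family of central extensions $\Sigma_z$ of $N$ by $K$, indexed by $z\in W$.

\begin{defn}\label{versaldef}
A central extension $1\to A\to E\stackrel{p}{\to}N\to1$ of Lie groups is \emph{versal} if:
\begin{itemize}
\item[(i)] $E$ is compactly generated and $E_{ab}=E/\overline{[E,E]}$ has the form $\R^a\times\Z^b$;
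\item[(ii)] there are $\gamma_1,\dots,\gamma_r\in N$ with the following property. For all $W$ and $K$, and every $K$-twist $\Sigma$ over $W\times N$ that has a continuous section over each $W\times\{\gamma_j\}$, there is a continuous homomorphism $u:W\times E\to\Sigma$ covering $\id\times p$.
\end{itemize}
\end{defn}

\begin{theorem}\label{versal}
Every compactly generated Lie group has a versal central extension.
\end{theorem}

We first treat one-parameter groups, by the usual smoothing argument (cf.\ \cite{Bar}).

\begin{lemma}\label{oneparam}
Every $K$-twist over $W\times\R$ splits.
\end{lemma}

\begin{proof}
By homotopy invariance of principal bundles, the unit section over $W\times\{0\}$ extends to a section $w$. Suppress the variable $z\in W$. The map $\exp:\fk\to K_0$ is a covering, so there is a continuous $b:W\times\R^2\to\fk$ with $b(0,0)=0$ and $w(s)w(t)=\exp b(s,t)\cdot w(s+t)$. The identity
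\begin{equation}\label{bcocycle}
b(s,t)+b(s+t,r)=b(t,r)+b(s,t+r)
\end{equation}
holds modulo the discrete group $\ker\exp$ and holds at the origin, so it holds everywhere.

Choose $\rho\in C_c^\infty(\R)$ with integral $1$ and put $k(t)=\int b(t,r)\rho(r)\,dr$. Integrating (\ref{bcocycle}) gives
\[b'(s,t):=b(s,t)-k(s)-k(t)+k(s+t)=\int b(s,r)\big(\rho(r-t)-\rho(r)\big)\,dr.\]
So $b'$ is a cocycle, $b'(s,0)=0$, and $\partial_tb'$ exists and is continuous in $(z,s,t)$. Put $h(s)=\partial_tb'(s,0)$ and $l(t)=\int_0^th$. Differentiating the cocycle identity for $b'$ at $r=0$ gives $\partial_tb'(s,t)=h(s+t)-h(t)$, whence $b'(s,t)=l(s+t)-l(s)-l(t)$. Therefore $t\mapsto\exp(l(t)-k(t))\cdot w(t)$ is a splitting.
\end{proof}

\begin{proof}[Proof of Theorem \ref{versal}]
\emph{Construction.} Let $\fn$ be the Lie algebra of $N$. Choose $\gamma_1,\dots,\gamma_r\in N$ generating $N/N_0$, and put $a_j=\Ad\gamma_j\in\operatorname{Aut}\fn$. Let $V$ be the quotient of $\wedge^2\fn\oplus\fn^r$, with structure maps $\omega:\wedge^2\fn\to V$ and $c_j:\fn\to V$, by the relations
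\begin{equation}\label{Vrel}
\begin{split}
&\omega([x,y],y')+\omega([y,y'],x)+\omega([y',x],y)=0,\\
&\omega(a_jx,a_jy)=\omega(x,y)+c_j([x,y]).
\end{split}
\end{equation}
The first relation makes $\fl=\fn\oplus V$ a Lie algebra under $[(x,v),(y,v')]=([x,y],\omega(x,y))$. The second makes $\tilde a_j(x,v)=(a_jx,v+c_j(x))$ an automorphism of $\fl$. Let $L$ be the simply connected group of $\fl$. Let the free group $\Gamma$ on $t_1,\dots,t_r$ act on $L$ through the $\tilde a_j$, and set $\tilde E=L\rtimes\Gamma$. The projection $\fl\to\fn$ and the assignment $t_j\mapsto\gamma_j$ define a surjection $\tilde E\to N$. If $R$ is its kernel, put
\[E=\tilde E/\overline{[\tilde E,R]},\qquad A=R/\overline{[\tilde E,R]}.\]
This is a compactly generated central extension of $N$. The group $E_{ab}=\tilde E_{ab}$ is the product of $\Z^r$ with the vector space $\fl/([\fl,\fl]+\sum_j(\tilde a_j-1)\fl)$, which proves (i).

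\emph{Lifting in one fibre.} Let $\Sigma$ be as in (ii), with sections $g_j:W\to\Sigma$ over the $\gamma_j$. Fix a basis $\{x_i\}$ of $\fn$. Lemma \ref{oneparam} gives continuous maps $w_i:W\times\R\to\Sigma$ such that $w_i(z,\cdot)$ is a one-parameter subgroup of $\Sigma_z$ covering $t\mapsto\exp tx_i$.

Fix $z$. The topological group $\Sigma_z$ is locally Euclidean, hence a Lie group \cite{MZ}. Its Lie algebra is an extension of $\fn$ by $\fk$, and the adjoint action on $\fk$ is trivial. This extension has a unique linear section $\varsigma$ with $w_i(z,t)=\exp(t\varsigma x_i)$. The $\fk$-valued maps
\[(x,y)\mapsto[\varsigma x,\varsigma y]-\varsigma[x,y]\quad\text{and}\quad x\mapsto\Ad(g_j(z))\varsigma x-\varsigma a_jx\]
satisfy (\ref{Vrel}), by the Jacobi identity and because $\Ad g_j(z)$ preserves brackets. They therefore define a linear map $\kappa:V\to\fk$. The map $(x,v)\mapsto\varsigma x+\kappa v$ is a Lie algebra homomorphism that intertwines $\tilde a_j$ with $\Ad g_j(z)$. It integrates to a homomorphism $\tilde E\to\Sigma_z$ over $N$ with $t_j\mapsto g_j(z)$. This sends $R$ into the central subgroup $K$, so it descends to $u_z:E\to\Sigma_z$. Writing $\bar x_i$ and $\bar t_j$ for the images of $(x_i,0)$ and $t_j$, we have
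\[u_z(\exp t\bar x_i)=w_i(z,t),\qquad u_z(\bar t_j)=g_j(z).\]

\emph{Continuity.} Let $E'\subset E$ be the abstract subgroup generated by the $\bar t_j$ and the $\exp t\bar x_i$. For $e\in E'$ the map $z\mapsto u_z(e)$ is continuous. The span of the vectors $\Ad(e)\bar x_i$, $e\in E'$, is invariant under $\Ad E'$. As $E'$ contains the one-parameter groups of these vectors, the span is a subalgebra. It thus contains the images of all $(x,0)$, $[(x,0),(y,0)]$ and $\tilde a_j(x,0)$, and these elements span $\fl$. So the Lie algebra of $E$ has a basis $y_k=\Ad(e_k)\bar x_{i_k}$ with $e_k\in E'$. The map $(s_k)\mapsto\prod_k\exp s_ky_k$ is a chart near $1\in E$, and in this chart
\[u_z\Big(\prod_k\exp s_ky_k\Big)=\prod_ku_z(e_k)\,w_{i_k}(z,s_k)\,u_z(e_k)^{-1}\]
is jointly continuous. The chart also shows that $E'$ is open. Since $E'$ contains the $\bar t_j$, it is all of $E$. Joint continuity everywhere now follows by translation.
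\end{proof}

\begin{example}\label{discrete}
For discrete $N=\Gamma/R$ the construction gives $E=\Gamma/[\Gamma,R]$. By Hopf's formula $A\cong H_2(N,\Z)\oplus\bar A$, where $\bar A$ is the kernel of $\Z^r\to N_{ab}$. If $N_{ab}$ is torsion free, there is a retraction $E\to\Z^r\to\bar A$, so $E=E_1\times\bar A$. Restricting the lifts $u$ shows that $E_1$ is also versal. For $E_1$ our three coefficient groups are the familiar $\T$, $\hat N$ and $H^2(N,\T)$. This covers, for instance, orientable surface groups and the integer Heisenberg group.
\end{example}

% ==========================================================================
\section{Covers of $G/N$-Bundles}

From now on $N$ is a compactly generated Lie group, closed in $G$, with a fixed versal extension $E$, and $\pi:X\to Z$ is a $G/N$-bundle. Because $N$ is a Lie group, $G\to G/N$ has local sections \cite{Pal}.

If $Z$ has a countable good cover, all principal bundles over its finite intersections are trivial, and we shall never need to refine. For general $Z$ we use a directed system of covers whose refinement maps are strictly compatible. Fix a metric on $Z$ and a locally finite cover $\W=\{W_i\}_{i\in I}$ by relatively compact open sets. Choose compact sets $Z_i\subset W_i$ that cover $Z$. For each $i$ choose finite families $\cV_{i,0}=\{W_i\},\cV_{i,1},\cV_{i,2},\dots$ of open sets, each covering $Z_i$, such that for $m\geq1$ every member of $\cV_{i,m}$ has diameter less than $1/m$ and has closure inside a designated member of $\cV_{i,m-1}$. The covers $\W_{\mathbf m}=\coprod_i\cV_{i,m_i}$, for $\mathbf m\in{\mathbb N}^I$, form a directed system. It is cofinal among all open covers, by Lebesgue's covering lemma.

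\begin{lemma}\label{refine}
Fix $l$ and $\mathbf m$. Suppose that for each tuple of at most $l$ members of $\W_{\mathbf m}$, finitely many principal bundles are given over its intersection. Then for some $\mathbf m'\geq\mathbf m$ they all become trivial over the corresponding intersections of $\W_{\mathbf m'}$.
\end{lemma}

\begin{proof}
For a tuple in $\W_{\mathbf m+\mathbf 1}$, the intersection of the closures is a compact subset of the corresponding intersection of $\W_{\mathbf m}$. So there is an $\epsilon>0$ such that the given bundles are trivial over its subsets of diameter less than $\epsilon$. Each $i\in I$ occurs in only finitely many tuples with nonempty intersection. Choose $m'_i>m_i$ with $1/m'_i$ less than all of the associated numbers $\epsilon$.
\end{proof}

The points of $X$ with stabiliser exactly $N$ form a principal $N_G(N)/N$-bundle over $Z$. We choose the following continuous data, in order.
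\begin{itemize}
\item[(a)] Sections $\sigma_i:W_i\to X$ of this principal bundle. Each gives a homeomorphism $(gN,z)\mapsto g\sigma_i(z)$ of $G/N\times W_i$ onto $\pi^{-1}(W_i)$.
\item[(b)] Maps $s_{ij}:W_{ij}\to G$ with $s_{ij}\sigma_j=\sigma_i$. These normalise $N$. We put $\theta_{ij}(n)=s_{ij}ns_{ij}^{-1}$ and $F_{ijk}=s_{ij}s_{jk}s_{ik}^{-1}\in N$.
\item[(c)] Lifts $\tF_{ijk}:W_{ijk}\to E$ of $F_{ijk}$, and maps $\Theta_{ij}:W_{ij}\times E\to E$ such that each $\Theta_{ij}(z,\cdot)$ is an endomorphism of $E$ covering $\theta_{ij}(z)$.
\end{itemize}
To obtain $\Theta_{ij}$, apply Definition \ref{versaldef}(ii) to the $A$-twist $\{(z,n,e):\theta_{ij}(z)(n)=p(e)\}$ over $W_{ij}\times N$. Each step asks only for sections of finitely many principal bundles over each intersection. So the data exist on any good cover, and in general they exist after three applications of Lemma \ref{refine}. The pair $(\theta,F)$ is the usual nonabelian cocycle of a gerbe \cite{Moe}.

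\begin{defn}
A \emph{setup} is either a countable good cover with data (a)--(c), or a locally finite cover $\W$ by relatively compact open sets with data (a)--(c), together with the covers $\W_{\mathbf m}$ and the data pulled back to them. To \emph{refine} means to do nothing in the first case, and to increase $\mathbf m$ in the second.
\end{defn}

Fix a setup. For a cover in it, let $\G$ be the groupoid with unit space $\coprod W_i$ whose arrows from $(j,z)$ to $(i,z)$ are the $g\in G$ with $g\sigma_j(z)=\sigma_i(z)$. These form the coset $Ns_{ij}(z)=s_{ij}(z)N$, and the left translates of a left Haar measure of $N$ give a Haar system. The map $\coprod G\times W_i\to X$, $(g,i,z)\mapsto g\sigma_i(z)$, has local sections. Hence the natural homomorphism $\G\to G\ltimes X$ is a Morita equivalence.

If $\cA$ is an equivariant $\K$-bundle and the bundles $\sigma_i^*\cA$ are trivialised, the action of $G$ defines a continuous homomorphism $\G\to PU$. The converse is the usual induction.

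\begin{lemma}\label{induce}
Every continuous homomorphism $\beta:\G\to PU$ arises in this way from an equivariant $\K$-bundle $\Ind\beta$, unique up to isomorphism. If $\Sigma(\beta)$ splits then $[\Ind\beta]=0$.
\end{lemma}

\begin{proof}
Let the fibre of $\Ind\beta$ over $x$ consist of the triples $(g,i,T)$ with $g\sigma_i(\pi x)=x$ and $T\in\K$, modulo $(gh,j,T)\sim(g,i,\beta(h)T)$ for arrows $h$ from $(j,\pi x)$ to $(i,\pi x)$. The group $G$ acts on the first entry. Continuous local solutions $h_\lambda$ of $x=h_\lambda(x)\sigma_{i(\lambda)}(\pi x)$ give charts. In these charts the transition functions are $\beta(h_\lambda^{-1}h_\mu)$ and the action is $\beta(h_\lambda(gx)^{-1}gh_\mu(x))$, and both are continuous. The trivialisations $T\mapsto(1,i,T)$ return $\beta$. If $\beta$ comes from $\cA$, then $(g,i,T)\mapsto gT$ is an equivariant isomorphism onto $\cA$.

A splitting of $\Sigma(\beta)$ is a continuous homomorphism $\G\to U(\H)$ lifting $\beta$. The same construction with fibre $\H$ then gives $\cV$ with $\K(\cV)=\Ind\beta$, and (\ref{zeroclass}) applies.
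\end{proof}

% ==========================================================================
\section{The Dimensionally Reduced Complex}

We abbreviate indices $i_0,i_1,\dots$ to $0,1,\dots$ and suppress the point $z$. In $N$ we have $\Ad F_{012}\circ\theta_{02}=\theta_{01}\theta_{12}$ and $F_{012}F_{023}=\theta_{01}(F_{123})F_{013}$. So there are continuous $A$-valued functions $B$ and $C$ determined by
\begin{align}
\tF_{012}\,\Theta_{02}(e)\,\tF_{012}^{-1}&=B_{012}(e)\,\Theta_{01}\Theta_{12}(e),\qquad e\in E,\label{Bdef}\\
\tF_{012}\tF_{023}&=C_{0123}\,\Theta_{01}(\tF_{123})\tF_{013}.\label{Cdef}
\end{align}
Each $B_{012}:E\to A$ is a homomorphism, since it is the central ratio of two homomorphisms. Each $\Theta_{01}$ maps $A$ into $A$.

Let $K$ be $\T$, $\R$ or $\Z$. For a cover $\W$ in the setup, let $C^k_F(\W,K)$ consist of the triples $(\phi^{k0},\phi^{(k-1)1},\phi^{(k-2)2})$ of \v Cech cochains of degrees $k$, $k-1$ and $k-2$, whose values are continuous functions into $K$, $\Hom(E,K)$ and $\Hom(A,K)$ respectively. The groups of continuous homomorphisms have the compact-open topology, and cochains of negative degree are zero. For a cochain $\psi$ of \v Cech degree $l$ in any column, put
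\[(\partial\psi)_{0\dots l+1}=\sum_{i=0}^l(-1)^i\psi_{0\dots\hat\imath\dots l+1}+(-1)^{l+1}\psi_{0\dots l}\circ\Theta_{l,l+1},\]
where $\Theta$ is omitted in the first column. If $t$ is one of $\tF$, $B$, $C$ and has degree $q$, put $(\psi\cup t)_{0\dots l+q}=\psi_{0\dots l}\circ t_{l\dots l+q}$. For $\tF$ and $C$, composition means evaluation. The differential of $(\nu,\eta,\chi)\in C^k_F(\W,K)$ is
\begin{equation}\label{Ddef}
\begin{split}
D_F(\nu,\eta,\chi)=\big(&\partial\nu+(-1)^{k+1}(\eta\cup\tF+\chi\cup C),\\
&\partial\eta+(-1)^k\chi\cup B,\ \ \partial\chi+(-1)^k\eta|_A\big).
\end{split}
\end{equation}

\begin{lemma}
$D_F^2=0$.
\end{lemma}

\begin{proof}
Write $A$ and $E_{ab}$ additively, and set
\[(dt)_{0\dots q+1}=\Theta_{01}t_{1\dots q+1}+\sum_{i=1}^q(-1)^it_{0\dots\hat\imath\dots q+1}+(-1)^{q+1}t_{0\dots q}\Theta_{q,q+1},\]
where the last $\Theta$ is present only for $t=B$. Expanding the definitions gives
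\[\partial(\psi\cup t)=\partial\psi\cup t+(-1)^l\psi\cup dt.\]
In the last two columns, all terms of $\partial^2\psi$ cancel except $\psi_{0\dots l}\Theta_{l,l+2}-\psi_{0\dots l}\Theta_{l,l+1}\Theta_{l+1,l+2}$. So (\ref{Bdef}) gives $\partial^2\eta=\eta|_A\cup B$ and $\partial^2\chi=(\chi\cup B)|_A$. Substituting into (\ref{Ddef}) leaves
\[D_F^2(\nu,\eta,\chi)=\big(\eta\cup(d\tF+C)+\chi\cup(B\cup\tF-dC),\ \chi\cup dB,\ 0\big),\]
where $(B\cup\tF)_{01234}=B_{012}(\tF_{234})$.

The image of (\ref{Cdef}) in $E_{ab}$ is $d\tF+C=0$. Next conjugate $\Theta_{03}(e)$ by each side of (\ref{Cdef}), and apply (\ref{Bdef}) twice. The two results are $\Theta_{01}\Theta_{12}\Theta_{23}(e)$ multiplied by $B_{023}(e)B_{012}(\Theta_{23}e)$ and by $B_{013}(e)\Theta_{01}(B_{123}e)$ respectively. Thus $dB=0$. Finally, put $y=\Theta_{01}\Theta_{12}(\tF_{234})\,\Theta_{01}(\tF_{124})\,\tF_{014}$. By (\ref{Bdef}) and (\ref{Cdef}),
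\begin{align*}
(\tF_{012}\tF_{023})\tF_{034}&=C_{0123}C_{0134}\,\Theta_{01}(\tF_{123}\tF_{134})\tF_{014}=C_{0123}C_{0134}\,\Theta_{01}(C_{1234})\,y,\\
\tF_{012}(\tF_{023}\tF_{034})&=C_{0234}\,\tF_{012}\Theta_{02}(\tF_{234})\tF_{024}=C_{0234}\,B_{012}(\tF_{234})\,C_{0124}\,y.
\end{align*}
Comparing the two gives $dC=B\cup\tF$.
\end{proof}

\begin{defn}\label{complexdef}
Let $C^\bullet_F(Z,K)$ be the direct limit of the complexes $C^\bullet_F(\W,K)$ over the covers in the setup. Its cohomology groups are denoted $\HH^k_F(Z,K)$. As in \cite{BCR}, we also write $\cS$, $\cR$, $\uZ$ in place of $\T$, $\R$, $\Z$.
\end{defn}

\begin{example}\label{torus}
For $(G,N)=(\R^n,\Z^n)$, Example \ref{discrete} gives $E=\Z^n\times M_n^u(\Z)$, where $M_n^u$ denotes strictly upper triangular matrices and
\[(m,a)(l,b)=\big(m+l,\ a+b+(m_il_j)_{i<j}\big).\]
Take $\Theta=\id$ and $\tF=(F,0)$. Then $\eta|_A=0$ for all $\eta$, and
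\begin{align*}
B_{012}(m)_{ij}&=(F_{012})_im_j-m_i(F_{012})_j,\\
(C_{0123})_{ij}&=(F_{012})_i(F_{023})_j-(F_{123})_i(F_{013})_j.
\end{align*}
So (\ref{Ddef}) is the differential of \cite[Sect 3]{BCR}.
\end{example}

\begin{example}\label{point}
Let $Z$ be a point, covered by one set, with $s=1$, $\Theta=\id$ and $\tF=1$. A $2$-cocycle has $\phi^{11}=0$, and $\phi^{20}$ can be removed by a coboundary. Thus $\phi\mapsto\phi^{02}$ identifies $\HH^2_F(Z,K)$ with the cokernel of $\Hom(E,K)\to\Hom(A,K)$.
\end{example}

If $A$ is compactly generated then $A\cong\R^a\times\Z^b\times A_c$ with $A_c$ compact. By Definition \ref{versaldef}(i), every character of $E$ vanishes on $A_c$. So the condition $\phi^{02}|_{A_c}=0$ depends only on the class of a $2$-cocycle $\phi$, and defines a subgroup $\HH^2_F(Z,\cS)^\circ$.

\begin{prop}\label{exactseq}
If $A$ is compactly generated, there is an exact sequence
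\[\HH^2_F(Z,\cR)\to\HH^2_F(Z,\cS)^\circ\stackrel{\Delta}{\longrightarrow}\HH^3_F(Z,\uZ)\to0.\]
\end{prop}

\begin{proof}
The maps $\R\to\T$, $\Hom(E,\R)\to\hat E$ and $\Hom(A,\R)\to\Hom(A/A_c,\T)$ are surjective coverings. By Lemma \ref{refine}, or because the cover is good, the image of $C_F^\bullet(Z,\cR)\to C_F^\bullet(Z,\cS)$ consists of all cochains whose last component vanishes on $A_c$. This image contains all $1$-cochains, so its second cohomology is $\HH^2_F(Z,\cS)^\circ$. The kernel is $C_F^\bullet(Z,\uZ)$.

By the long exact sequence, it remains to show that $\HH^3_F(Z,\cR)=0$. Let $\{\rho_i\}$ be a partition of unity subordinate to $\W$, and define $(h\psi)_{i_1\dots i_l}=\sum_i\rho_i\psi_{ii_1\dots i_l}$ in each column. In total degree at least $3$ all \v Cech degrees are positive, and $\Theta$, $\tF$, $B$, $C$ never involve the first index. So $h\partial+\partial h=\id$, while $h$ commutes with the cup products and with restriction to $A$. The signs of the latter terms in (\ref{Ddef}) alternate with $k$, and hence $hD_F+D_Fh=\id$.
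\end{proof}

% ==========================================================================
\section{Twists and Cocycles}

Let $K$ be $\T$ or $\R$, and let $\Sigma$ be a $K$-twist over the groupoid $\G$ of a cover in the setup.

\begin{defn}
A \emph{framing} of $\Sigma$ consists of continuous homomorphisms $u_i:W_i\times E\to\Sigma$, with $u_i(z,e)$ covering the arrow $p(e)$ at $(i,z)$, and continuous maps $v_{ij}:W_{ij}\to\Sigma$ covering the arrows $s_{ij}$.
\end{defn}

The isotropy of $\G$ over $W_i$ is $W_i\times N$. By Definition \ref{versaldef}(ii) and Lemma \ref{refine}, every twist has a framing once we refine the cover and pull the twist back. A framing defines a cochain $\phi\in C^2_F(\W,K)$ by
\begin{equation}\label{phidef}
\begin{split}
u_0(a)&=(-\phi^{02}_0(a))\cdot1,\qquad a\in A,\\
v_{01}u_1(e)&=\phi^{11}_{01}(e)\cdot u_0(\Theta_{01}e)v_{01},\qquad e\in E,\\
u_0(\tF_{012})v_{02}&=\phi^{20}_{012}\cdot v_{01}v_{12}.
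\end{split}
\end{equation}
In each line the two sides cover the same arrow. The map $\phi^{11}_{01}$ is a homomorphism because it is the central ratio of the homomorphisms $\Ad v_{01}\circ u_1$ and $u_0\circ\Theta_{01}$.

\begin{prop}\label{dictionary}
\begin{itemize}
\item[(1)] The cochains of framed $K$-twists over $\G$ are exactly the $2$-cocycles of $C_F^\bullet(\W,K)$.
\item[(2)] If $\Sigma$ has a framing, the cocycles of all its framings form one cohomology class.
\item[(3)] $\Sigma$ splits if and only if it has a framing with $\phi=0$.
\end{itemize}
\end{prop}

\begin{proof}
(1) For any $2$-cochain $\phi$, let $\Sigma_\phi$ be the quotient of $\coprod W_{ij}\times K\times E$ by the relation
\begin{equation}\label{relation}
[k,ae]_{ij}=[k-\phi^{02}_i(a),e]_{ij},\qquad a\in A.
\end{equation}
Since $p$ has local sections, $[k,e]_{ij}\mapsto p(e)s_{ij}$ makes $\Sigma_\phi$ a principal $K$-bundle over $\G$. Consider the formula
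\begin{equation}\label{product}
[k,e]_{01}\,[k',e']_{12}=\big[k+k'+\phi^{11}_{01}(e')-\phi^{20}_{012},\ e\,\Theta_{01}(e')\tF_{012}\big]_{02},
\end{equation}
which covers the multiplication of $\G$. It respects (\ref{relation}) in the first factor. In the second factor the discrepancy is
\[\phi^{02}_1(a)-\phi^{02}_0(\Theta_{01}a)+\phi^{11}_{01}(a),\]
which is the third component of $D_F\phi$. Suppose that this vanishes, so that (\ref{product}) is a well-defined continuous multiplication. Take $x=[0,e]_{01}$, $x'=[0,e']_{12}$, $x''=[0,e'']_{23}$, and put $y=e\,\Theta_{01}(e')\,\Theta_{01}\Theta_{12}(e'')\,\Theta_{01}(\tF_{123})\tF_{013}$. By (\ref{Bdef}) and (\ref{Cdef}),
\begin{align*}
(xx')x''&=\big[\phi^{11}_{01}(e')+\phi^{11}_{02}(e'')-\phi^{20}_{012}-\phi^{20}_{023},\ B_{012}(e'')C_{0123}\,y\big],\\
x(x'x'')&=\big[\phi^{11}_{12}(e'')+\phi^{11}_{01}\big(e'\,\Theta_{12}(e'')\tF_{123}\big)-\phi^{20}_{123}-\phi^{20}_{013},\ y\big].
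\end{align*}
Using (\ref{relation}), the first differs from the second by
\[(\partial\phi^{20}-\phi^{11}\cup\tF-\phi^{02}\cup C)_{0123}-(\partial\phi^{11}+\phi^{02}\cup B)_{012}(e'').\]
The two brackets are the other components of $D_F\phi$, and setting $e''=1$ separates them. Hence (\ref{product}) makes $\Sigma_\phi$ a twist if and only if $D_F\phi=0$.

If $\phi$ comes from a framing of $\Sigma$, then $[k,e]_{ij}\mapsto k\cdot u_i(e)v_{ij}$ is a bundle isomorphism $\Sigma_\phi\to\Sigma$. By (\ref{phidef}) it carries (\ref{product}) to the multiplication of $\Sigma$, so $D_F\phi=0$.

Conversely, let $D_F\phi=0$. Let $E$ act on $\Sigma_\phi$ by $e*[k,e']=[k,ee']$, and note that $(e*x)x'=e*(xx')$. It follows that $u_i(e)=e*1_i$ and $v_{ij}=[0,1]_{ij}$ define a framing, with $[k,e]_{ij}=k\cdot u_i(e)v_{ij}$. Its cochain produces the same relation (\ref{relation}) and the same product (\ref{product}) as $\phi$, and so equals $\phi$.

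(2) The other framings are exactly $u_i'=\tau_i^{01}\cdot u_i$ and $v'_{ij}=(-\tau^{10}_{ij})\cdot v_{ij}$, for $\tau\in C^1_F(\W,K)$. Substitution in (\ref{phidef}) gives
\[\phi'-\phi=(\partial\tau^{10}+\tau^{01}\cup\tF,\ \partial\tau^{01},\ -\tau^{01}|_A)=D_F\tau.\]

(3) If $\phi=0$ then $p(e)s_{ij}\mapsto[0,e]_{ij}$ is a splitting. Conversely, a splitting $\ell$ gives the framing $u_i=\ell\circ p$, $v_{ij}=\ell(s_{ij})$, for which $\phi=0$.
\end{proof}

Thus every $K$-twist $\Sigma$ has a well-defined class $[\Sigma]\in\HH^2_F(Z,K)$. Every class arises in this way, and $[\Sigma]=0$ exactly when $\Sigma$ splits after refining.

% ==========================================================================
\section{The Isomorphism With The Equivariant Brauer Group}

We now prove Theorem \ref{Main}, whose first assertion is Theorem \ref{versal}. Let $\cA$ be an equivariant $\K$-bundle. Refine so that the $\sigma_i^*\cA$ are trivial, choose trivialisations, and let $\beta:\G\to PU$ be the resulting homomorphism. Define
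\[\Xi(\cA)=[\Sigma(\beta)]\in\HH^2_F(Z,\cS).\]
Concretely, $u_i$ is a family of unitary representations of $E$ implementing the action of $N$ along $\sigma_i$, the unitaries $v_{ij}$ implement the $s_{ij}$, and $\Xi(\cA)$ is the class of (\ref{phidef}). In Example \ref{torus} these are the formulas for the map $\Xi_{\mathcal U,s}$ of \cite{BCR}, whose $v_{ij}$ is the adjoint of ours.

\begin{lemma}
$\Xi$ is a well-defined homomorphism on $\Br_G(X)$.
\end{lemma}

\begin{proof}
Two choices of trivialisations differ by maps $W_i\to PU$. After refining, these lift to $U(\H)$, and conjugation by the lifts is an isomorphism between the two twists. So $\Xi(\cA)$ depends only on the isomorphism class of $\cA$. Taking tensor products of framings in (\ref{phidef}) gives $\Xi(\cA\otimes\cA')=\Xi(\cA)+\Xi(\cA')$. If $[\cA]=0$, write $\cA\cong\K(\cV)$ by (\ref{zeroclass}) and trivialise the $\sigma_i^*\cV$. Then $\Sigma(\beta)$ splits, so $\Xi(\cA)=0$. Finally, if $[\cA]=[\cA']$, both $\cA\otimes\overline\cA$ and $\cA'\otimes\overline\cA$ have class zero. Hence $\Xi(\cA)=-\Xi(\overline\cA)=\Xi(\cA')$.
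\end{proof}

\begin{theorem}\label{iso}
$\Xi:\Br_G(X)\to\HH^2_F(Z,\cS)$ is an isomorphism.
\end{theorem}

\begin{proof}
If $\Xi(\cA)=0$, then $\Sigma(\beta)$ splits after refining. Lemma \ref{induce} gives $[\cA]=[\Ind\beta]=0$. For surjectivity, let $\phi$ be a $2$-cocycle. By Proposition \ref{KMRWprop} there is a $\beta$ with $\Sigma(\beta)\cong\Sigma_\phi$, and then $\Xi(\Ind\beta)=[\phi]$ by Proposition \ref{dictionary}.
\end{proof}

This proves part (1). For part (2) we compare the kernels and ranges of $\delta_G$ and $\Delta$.

\begin{prop}\label{kernel}
$\Xi(\ker\delta_G)$ is the image of $\HH^2_F(Z,\cR)\to\HH^2_F(Z,\cS)$.
\end{prop}

\begin{proof}
Let $\G$ be the groupoid of any cover in the setup. A continuous real $2$-cocycle $c$ on $\G$ defines an $\R$-twist $\Sigma^c=\R\times\G$. Every $\R$-twist has this form, because principal $\R$-bundles are trivial. By Proposition \ref{KMRWprop}, $\Sigma^c/\Z\cong\Sigma(\beta)$ for some $\beta$. Put $b_c=[\Ind\beta]$.

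A framing of $\Sigma^c$ reduces to a framing of $\Sigma^c/\Z$, so $\Xi(b_c)$ is the image of $[\Sigma^c]\in\HH^2_F(Z,\cR)$. By Proposition \ref{dictionary}, the classes $\Xi(b_c)$ make up the whole image of $\HH^2_F(Z,\cR)$.

On the other hand, $\beta$ has a continuous unitary lift whose failure to be multiplicative is $c$ modulo $\Z$. By Theorem \ref{Tuthm}, the restriction of $\Upsilon(b_c)$ to $\G$ is the image of $[c]\in H^2(\G,\cR)$. Morita invariance and (\ref{LES}) now show that the $b_c$ make up $\ker\delta_G$.
\end{proof}

For the rest of this section, assume that $H_2(N/N_0,\Z)$ is finitely generated.

\begin{lemma}\label{finite}
The group $A$ is compactly generated. The integral homology groups $H_1(BN)$ and $H_2(BN)$ of the classifying space are finitely generated.
\end{lemma}

\begin{proof}
The kernel $A'$ of $\pi_0E\to\pi_0N$ is central, so the five term sequence contains the exact piece $H_2(\pi_0N)\to A'\to(\pi_0E)_{ab}$. Thus $A'$ is finitely generated. So is $\pi_1N$, and the homotopy sequence $\pi_1N\to\pi_0A\to A'\to0$ shows that $\pi_0A$ is finitely generated. Next, $\pi_1BN=\pi_0N$ and $\pi_2BN=\pi_1N$. Hence $H_1(BN)=(\pi_0N)_{ab}$, and Hopf's exact sequence $\pi_1N\to H_2(BN)\to H_2(\pi_0N)\to0$ deals with $H_2(BN)$.
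\end{proof}

\begin{lemma}\label{circ}
$\Xi(\Br_G(X)^\circ)=\HH^2_F(Z,\cS)^\circ$.
\end{lemma}

\begin{proof}
Let $\phi$ be the cocycle of a framing for $\cA$, and let $z\in W_i$. Give the orbit $\pi^{-1}(z)$ the setup of Example \ref{point}, based at $\sigma_i(z)$. Then $u_i(z,\cdot)$ and $v=1$ form a framing for the restriction of $\cA$, so its invariant is the class of $\phi^{02}_i(z)$ in the cokernel of $\hat E\to\hat A$. Apply Proposition \ref{kernel} to this orbit, and recall that every character of $E$ lifts to $\R$. We find that $\delta_G[\cA]$ vanishes on the orbit if and only if $\phi^{02}_i(z)$ lifts to $\Hom(A,\R)$. This happens if and only if $\phi^{02}_i(z)$ vanishes on $A_c$.
\end{proof}

The next result extends the existence half of \cite[Thm 2.2]{MR}.

\begin{prop}\label{range}
Every $\delta\in H^3_G(X,\uZ)$ with $\pi^{0,3}\delta=0$ is in the range of $\delta_G$.
\end{prop}

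\begin{proof}
We first show that $\delta$ vanishes over a neighbourhood of any given $z\in Z$. For a small open $W\ni z$, the groupoid $G\ltimes\pi^{-1}(W)$ is Morita equivalent to $W\times N$, whose nerve is $W\times N^\bullet$. Each $N^l$ is a manifold. So, by homotopy invariance, the higher direct images of $\uZ$ under $W\times N^\bullet\to N^\bullet$ are the constant sheaves $\check H^q(W,\uZ)$. The Leray spectral sequence therefore reads
\[E_2^{lq}=H^l\big(BN,\check H^q(W,\uZ)\big)\Longrightarrow H_G^{l+q}(\pi^{-1}(W),\uZ).\]
It is natural for restriction to smaller open sets and to points.

For $q>0$ the direct limit of $\check H^q(W,\uZ)$ over $W\ni z$ is zero. For $l\leq2$ the functor $H^l(BN,\cdot)$ commutes with direct limits, by Lemma \ref{finite} and the universal coefficient theorem. Shrinking $W$ three times, we can thus remove the components of $\delta$ in bidegrees $(0,3)$, $(1,2)$ and $(2,1)$. Then $\delta$ comes from a class $\delta'$ in the middle term of
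\[0\to\Ext\big(H_2(BN),C(W,\Z)\big)\to H^3\big(BN,C(W,\Z)\big)\to\Hom\big(H_3(BN),C(W,\Z)\big)\to0.\]
By hypothesis, evaluation at every point of $W$ kills $\delta'$. Hence the image of $\delta'$ on the right is zero, and $\delta'$ lies in the left hand term. As $H_2(BN)$ is finitely generated, the direct limit of that term over $W\ni z$ is $\Ext(H_2(BN),\Z)$, by evaluation at $z$. So $\delta'$ vanishes when $W$ is shrunk once more.

Now represent the image of $\delta$ in $H^3(G\ltimes X,\cR)$ by a continuous cocycle $c$. There is an open cover $\{V_\mu\}$ of $Z$ such that $c$ is the coboundary of a continuous cochain $b_\mu$ over $\pi^{-1}(V_\mu)$. Multiplication by functions on $Z$ commutes with the coboundary. If $\{\rho_\mu\}$ is a partition of unity subordinate to this cover, then $c$ is the coboundary of $\sum\rho_\mu b_\mu$. The result follows from (\ref{LES}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(2)]
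By Proposition \ref{range}, $\delta_G$ maps $\Br_G(X)^\circ$ onto $H^3_G(X,\uZ)|_{\pi^{0,3}=0}$. By Lemmas \ref{finite} and \ref{circ} and Proposition \ref{exactseq}, $\Delta\circ\Xi$ maps $\Br_G(X)^\circ$ onto $\HH^3_F(Z,\uZ)$. By Propositions \ref{kernel} and \ref{exactseq}, these two surjections have the same kernel. So there is a unique isomorphism between their targets that makes the diagram commute.
\end{proof}

% ==========================================================================
\section{Consequences and Examples}

We drop the assumption on $H_2(N/N_0,\Z)$. The ordinary forgetful map has an explicit formula on all of $\Br_G(X)$. Choose an open cover $\{U_\lambda\}$ of $X$ with maps $h_\lambda$ as in the proof of Lemma \ref{induce}. After refining it we can write $h_0^{-1}h_1=p(e_{01})s_{01}$ with $e_{01}:U_{01}\to E$ continuous. Here cochains on $Z$ are pulled back to $X$ using $\pi$ and $\lambda\mapsto i(\lambda)$.

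\begin{cor}
The Dixmier-Douady class of $\Xi^{-1}[\phi]$ is represented in $\check H^2(X,\cS)$ by
\[\nu_{012}=\phi^{20}_{012}-\phi^{11}_{01}(e_{12})+\phi^{02}_0\big(e_{01}\Theta_{01}(e_{12})\tF_{012}e_{02}^{-1}\big).\]
\end{cor}

\begin{proof}
The elements $w_{01}=[0,e_{01}]$ of $\Sigma_\phi\cong\Sigma(\beta)$ give unitary lifts of the transition functions of $\Ind\beta$. By (\ref{relation}) and (\ref{product}) they satisfy $w_{02}=\nu_{012}\cdot w_{01}w_{12}$, which is the defining equation of the Dixmier-Douady cocycle.
\end{proof}

The first column of $C^\bullet_F(Z,\cS)$ is a subcomplex. Write $\overline\HH{}^{k-1}_F$ for the degree $k$ cohomology of the quotient. The long exact sequence and Theorem \ref{iso} give a Gysin sequence like those of \cite{PRW,BR}.

\begin{cor}
There is an exact sequence
\[\overline\HH{}^0_F\to\check H^2(Z,\cS)\to\Br_G(X)\to\overline\HH{}^1_F\to\check H^3(Z,\cS),\]
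whose last map is $[\phi^{11},\phi^{02}]\mapsto-[\phi^{11}\cup\tF+\phi^{02}\cup C]$.
\end{cor}

\begin{cor}\label{trivial}
Let a compactly generated Lie group $N$ act trivially on $Z$. Then $\Br_N(Z)$ is the direct sum of $\check H^3(Z,\uZ)$ and the group of isomorphism classes of pairs consisting of a principal $\hat E$-bundle over $Z$ and a section of the associated $\hat A$-bundle.
\end{cor}

\begin{proof}
Take $s=1$, $\Theta=\id$ and $\tF=1$. Then $B$ and $C$ are trivial, so the first column is a direct summand. It contributes $\check H^2(Z,\cS)\cong\check H^3(Z,\uZ)$. The remaining cocycle equations, $\partial\phi^{11}=0$ and $\partial\phi^{02}=-\phi^{11}|_A$, describe such a pair in local trivialisations. Coboundaries correspond to changes of trivialisation.
\end{proof}

\begin{example}\label{nonHaus}
Corollary \ref{trivial} applies to groups that Theorem \ref{EWthm} excludes. Let $\tilde N$ be the product of the real Heisenberg group with $\R$. Let $\Lambda$ be a lattice in its centre $\R^2$ that projects injectively to the factor $\R$, and put $N=\tilde N/\Lambda$. The kernel of the continuous transgression map $\hat\Lambda\to H^2_M(N,\T)$ consists of the characters that extend to $\tilde N$. These form a dense one-parameter subgroup of $\hat\Lambda\cong\T^2$. So $H^2_M(N,\T)$ is not Hausdorff, and $N$ has no representation group. Groups of this kind are well known; see \cite{Moo,EW}.
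\end{example}

\begin{example}\label{order4}
The coefficients $\hat N$ and $H^2(N,\T)$ are insufficient even for finite abelian stabilisers. Let ${\mathbb F}_4=\{0,1,\zeta,\zeta^2\}$ and $N={\mathbb F}_4^2$. Let the free group $\Gamma$ on $a,b$ act on $N$ by $a(\xi,\xi')=(\xi,\xi'+\xi)$ and $b(\xi,\xi')=(\xi,\xi'+\zeta\xi)$. Let $G=N\rtimes\Gamma$ act through $\Gamma$ on the Cayley tree $X$ of $\Gamma$. Then $Z$ is a wedge of two circles.

Consider any three column complex on $Z$ with coefficients $\T$, $\hat N$ and $H^2(N,\T)$ that has the \v Cech complex of $\cS$ as a subcomplex. The last two coefficient groups have exponent two, so twice any $2$-cocycle lies in the first column. Since $\check H^2(Z,\cS)=0$, the second cohomology of the complex is annihilated by $2$. We show that $\Br_G(X)$ is not.

Let $\tilde N$ be the central extension of $N$ by the unit circle with commutator
\[\epsilon(n,n')=(-1)^{\operatorname{Tr}(\zeta\det(n,n'))},\]
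where $\operatorname{Tr}$ is the trace to ${\mathbb F}_2$. As $a$ and $b$ preserve $\epsilon$, they lift to automorphisms of $\tilde N$ fixing the circle. The extension $\tilde N\rtimes\Gamma$ defines a class $\omega\in H^2(G,\T)$. For $x=(\zeta,0)$ and $y=(1,0)$ we have $[a,x][b,y]=1$ in $G$. Evaluating this word on lifts gives a homomorphism from $H^2(G,\T)$ to the circle. Let $c$ be its value at $\omega$. The square of a lift $\tilde x$ is a scalar, so $(a(\tilde x)\tilde x^{-1})^2=\epsilon(x,ax)$, and similarly for $b$ and $y$. The two lifted commutators commute, and therefore
\[c^2=\epsilon(x,ax)\,\epsilon(y,by)=(-1)^{\operatorname{Tr}(\zeta^3)+\operatorname{Tr}(\zeta^2)}=-1.\]
Thus $2\omega\neq0$.

A projective representation of $G$ with class $\omega$ makes $X\times\K$ an equivariant bundle $\cA$. Since $X$ is contractible, $H^3_G(X,\uZ)=H^3(G,\Z)$, and $\delta_G[\cA]$ is the Bockstein of $\omega$. This Bockstein is injective, because $G$ is virtually free and so $H^2(G,\R)=0$. Hence $2[\cA]\neq0$ in $\Br_G(X)$.
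\end{example}

% ==========================================================================
\end{document}
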